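\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\iK}{\mathsf{iK}}
\newcommand{\JIK}{\mathsf{JIK}}
\newcommand{\JCK}{\mathsf{JCK}}
\newcommand{\iJ}{\mathsf{iJ}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\jk}{\mathsf{jk}}
\newcommand{\Dia}{\Diamond}
\newcommand{\sat}[1]{\langle #1\rangle}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tame}{\mathrm{tame}}

\title{Intuitionistic Justification Logic beyond Scott--Lemmon}
\author{Claude}
\date{Autonomous unpublished manuscript}

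\begin{document}
\maketitle

\begin{abstract}
A realisation theorem turns the theorems of a modal logic into theorems of a justification logic by labelling their modalities with terms. For intuitionistic modal logics with a primitive diamond, such theorems are known for only a handful of systems. Marin, Padhiar and Shillito gave a semantic proof for $\IK$ and conjectured that all its Scott--Lemmon extensions have justification counterparts.

We prove this conjecture and extend it to arbitrary sets of inductive axioms. The counterpart has one new scheme for each modal axiom. Any normal realisation of the axiom will do, provided that certain inner terms do not depend on the inputs. The same proof gives counterparts to all classical Sahlqvist logics. Over the constructive logic $\CK$, we remove the proviso for all implications between implication-free formulas.

Over $\IK$, neither the proviso nor the hypothesis of inductivity can be dropped. In particular, giving every positive modality its own operation on all the inputs already fails for a set of three Scott--Lemmon axioms. For another finitely axiomatised logic, it fails for every finite axiomatisation.
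\end{abstract}

\section{Introduction}
Justification logic replaces the modal statement $\Box A$ by statements $[t]A$, in which a term $t$ records why $A$ holds. A modal axiom then becomes a description of operations on terms. For example, $\Box A\to\Box\Box A$ becomes $[t]A\to[!t][t]A$.

\textbf{Realisation theorems.}
It is easy to label the axioms of a modal logic in this way, but hard to label all its theorems, because labelled proofs do not compose under modus ponens. Artemov~\cite{Art01} solved this problem for $\mathsf{S4}$ using cut elimination, and nested sequents extend his result to the modal cube~\cite{GK12}. Fitting found a semantic proof~\cite{Fit05} and later applied it to all classical Geach, or Scott--Lemmon, logics~\cite{Fit16}. He left open how far realisation extends. We know of no realisation theorem for the Sahlqvist logics, even classically.

\textbf{Intuitionistic logics.}
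Pischke~\cite{Pis} carried Fitting's method over to diamond-free logics with an intermediate base. A primitive diamond needs a second sort of terms, called satisfiers. Kuznets, Marin and Stra{\ss}burger~\cite{KMS21} introduced these and realised $\CK$, $\mathsf{CD}$, $\mathsf{CT}$ and $\mathsf{CS4}$. Marin and Padhiar~\cite{MP25} realised $\IK$, $\mathsf{IKt}$, $\mathsf{IK4}$ and $\mathsf{IS4}$. Both papers use cut-free calculi.

\textbf{The conjecture.}
The closest work to ours is that of Marin, Padhiar and Shillito~\cite{MPS26}, who prove realisation for $\IK$ from a canonical model. They propose adapting their method to $\CK$ and to the $\mathsf{IS5}$ cube, and they conjecture that the extensions of $\IK$ by the Scott--Lemmon axioms
\[
\Dia^k\Box^l p\to\Box^m\Dia^n p \qquad(k,l,m,n\in\mathbb N)
\]
have justification counterparts.

\textbf{Contributions.}
We construct counterparts for all extensions of $\IK$ by inductive axioms (Theorem~\ref{thm:main}). This settles the conjecture, and the diamond-free case covers all classical Sahlqvist logics. The axioms may be realised in any way that satisfies a syntactic condition, which we call tameness. Over $\CK$ we treat a class of axioms that includes the Scott--Lemmon and McKinsey axioms, without assuming tameness (Theorem~\ref{thm:ck}).

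One would like to say simply that a justification logic which realises the axioms of a modal logic realises all its theorems. We show that this is false, even for Scott--Lemmon axioms, and that a change of finite axiomatisation cannot always repair it (Theorem~\ref{thm:limits}).

\textbf{Outline.}
Section~\ref{sec:prelim} defines the logics and states the results. Section~\ref{sec:canonical} builds the canonical frame and proves an approximation lemma for it. Section~\ref{sec:real} uses this lemma twice, first to validate the axioms and then to extract realisations, and goes on to treat $\CK$. Section~\ref{sec:counter} gives the counterexamples, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intuitionistic Modal Logic}
Modal formulas are built from countably many propositional variables and $\bot$ by $\wedge,\vee,\to,\Box,\Dia$. We put $\neg G:=G\to\bot$ and $\top:=\neg\bot$. Consider the axioms
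\[
\begin{array}{ll@{\qquad}ll}
\kk_1:&\Box(p\to q)\to(\Box p\to\Box q) & \kk_4:&(\Dia p\to\Box q)\to\Box(p\to q)\\
\kk_2:&\Box(p\to q)\to(\Dia p\to\Dia q) & \kk_5:&\Dia\bot\to\bot\\
\kk_3:&\Dia(p\vee q)\to\Dia p\vee\Dia q
\end{array}
\]
The logic $\CK$ extends intuitionistic propositional logic by $\kk_1$, $\kk_2$ and necessitation. We write $\mathsf L+\Ax$ for the extension of $\mathsf L$ by all substitution instances of the formulas in $\Ax$, and put $\IK:=\CK+\{\kk_3,\kk_4,\kk_5\}$. The logic $\iK$ is defined like $\CK$, but in the diamond-free language and without $\kk_2$.

\begin{definition}[Frames]
A \emph{frame} $(W,\le,R)$ is a non-empty preordered set with a binary relation such that:
\begin{itemize}
\item[(BC)] if $wRv\le v'$, then $w\le w'Rv'$ for some $w'$;
\item[(FC)] if $w\le w'$ and $wRv$, then $w'Rv'$ for some $v'\ge v$.
\end{itemize}
We write $wUv$ if $w\le w'Rv$ for some $w'$, and $wSv$ if $wRv'$ for some $v'\ge v$.
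\end{definition}

A valuation assigns an upset to each variable. The propositional connectives are interpreted intuitionistically. A point forces $\Box G$ if all its $U$-successors force $G$. It forces $\Dia G$ if some $R$-successor, or equivalently some $S$-successor, forces $G$. Truth persists along $\le$, and a frame that validates $\Ax$ validates $\IK+\Ax$~\cite{FS84,PS86}. In the diamond-free setting we drop (BC) and (FC), and the same holds for $\iK+\Ax$.

An occurrence in a formula is \emph{positive} if it lies in the antecedents of an even number of implications, and \emph{negative} otherwise. A \emph{formula} is positive (negative) if all its occurrences of propositional variables are. The following class is an intuitionistic version of the one of Goranko and Vakarelov~\cite{GV06}.

\begin{definition}[Inductive formulas]\label{def:inductive}
Let $\prec$ be a strict linear order on the propositional variables. Let $P$ range over positive formulas, $N$ over negative formulas, and $P_{\prec p}$ over positive formulas all of whose variables precede $p$. Define \emph{box formulas with head $p$}, \emph{antecedents} and \emph{$\prec$-inductive formulas} by
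\begin{align*}
B_p&::=p\mid\Box B_p\mid P_{\prec p}\to B_p,\\
K&::=B_p\mid N\mid K\wedge K\mid K\vee K\mid\Dia K,\\
G&::=p\mid\bot\mid\Dia P\mid G\wedge G\mid G\vee G\mid\Box G\mid K\to G.
\end{align*}
A formula is \emph{inductive} if it is $\prec$-inductive for some $\prec$.
\end{definition}

All Scott--Lemmon axioms are inductive. So are $p\vee\neg p$, $\Box(\Box p\to q)\vee\Box(\Box q\to p)$, and all positive formulas, in particular all formulas without variables.

\subsection{Intuitionistic Justification Logic}
We use the language of~\cite{MPS26}, with room for more operations. \emph{Proof terms} and \emph{satisfiers} are given by
\[
t::=c\mid x\mid t\cdot t\mid t+t\mid{!t}\mid\mu\triangleright t\mid f(\dots),
\qquad
\mu::=\alpha\mid\mu\sqcup\mu\mid t\star\mu\mid g(\dots).
\]
Here $c$ is a proof constant, and $x$ and $\alpha$ are \emph{term variables}. The symbols $f$ and $g$ range over countably many \emph{new operations}, each with a fixed, possibly empty, list of argument sorts. A term is \emph{ground} if it contains no variables. Justification formulas are built like modal formulas, with $[t]$ and $\sat\mu$ in place of $\Box$ and $\Dia$. We call $t$ and $\mu$ the \emph{labels} of these modalities. A \emph{substitution} simultaneously replaces propositional variables by formulas and term variables by terms of the same sort.

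The basic axioms are
\[
\begin{array}{ll@{\qquad}l}
\jk_1:&[s](A\to B)\to([t]A\to[s\cdot t]B) & [s]A\to[s+t]A\\
\jk_2:&[s](A\to B)\to(\sat\mu A\to\sat{s\star\mu}B) & [t]A\to[s+t]A\\
\jk_3:&\sat\mu(A\vee B)\to\sat\mu A\vee\sat\mu B & \sat\mu A\to\sat{\mu\sqcup\mu'}A\\
\jk_4:&(\sat\mu A\to[t]B)\to[\mu\triangleright t](A\to B) & \sat{\mu'}A\to\sat{\mu\sqcup\mu'}A\\
\jk_5:&\sat\mu\bot\to\bot
\end{array}
\]
Those on the right are the \emph{sum axioms}.

\begin{definition}
The logic $\JCK$ has the intuitionistic propositional axioms, $\jk_1$, $\jk_2$ and the sum axioms. The logic $\JIK$ also has $\jk_3$, $\jk_4$ and $\jk_5$. The logic $\iJ$ is obtained from $\JCK$ by deleting satisfiers and the axioms about them. We write $\mathsf J+\Phi$ for the extension of $\mathsf J$ by all substitution instances of the formulas in $\Phi$.

In each case the rules are modus ponens and the rule which derives $[!^kc]\cdots[!c][c]A$, for $k\ge0$, whenever $[c]A\in\mathsf{CS}$. The \emph{constant specification} $\mathsf{CS}$ is a set of formulas $[c]A$ in which $A$ is an axiom of the logic in question. We always assume that it provides a constant for every axiom and is closed under substitution.
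\end{definition}

The schematic constant specifications of~\cite{MPS26} satisfy these assumptions. We need only the following standard properties.

\begin{lemma}[Substitution and internalisation]\label{lem:basic}
If $\vdash A$, then $\vdash A\sigma$ for every substitution $\sigma$, and $\vdash[s]A$ for some ground term $s$.
\end{lemma}
\begin{proof}
Use induction on derivations. The first claim holds because the axioms and $\mathsf{CS}$ are closed under substitution. For the second, use a constant for an axiom, one more $!$ for the rule on constants, and $\jk_1$ for modus ponens.
\end{proof}

\subsection{Realisations and Counterparts}
Erasing the labels of a justification formula $A$ gives a modal formula $A^\circ$. We call $A$ a \emph{realisation} of $A^\circ$.

\begin{definition}[Normal and tame realisations]
A realisation is \emph{normal} if its negative modalities are labelled by pairwise distinct variables, called its \emph{inputs}. Inputs may recur in the labels of positive modalities. A positive modality is \emph{inner} if it lies in the scope of a diamond or inside the antecedent of an implication. A normal realisation is \emph{tame} if no input occurs in the label of an inner positive modality.
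\end{definition}

Every modal formula $G$ has two distinguished normal realisations. In $G^\free$, each positive modality is labelled by its own new operation applied to all the inputs. The tame realisation $G^\tame$ is the same, except that each inner positive modality is labelled by its own new nullary operation. For a set $\Ax$ we form $\Ax^\free$ and $\Ax^\tame$ using different operations for different formulas.

\begin{definition}[Counterpart]
A justification logic $\mathsf J$ is a \emph{counterpart} of a modal logic $\mathsf L$ if $\vdash_{\mathsf J}A$ implies $\vdash_{\mathsf L}A^\circ$, and every theorem of $\mathsf L$ has a normal realisation provable in $\mathsf J$.
\end{definition}

\begin{remark}
The schemes $[s]A\to[t]A$ and $\sat\mu A\to\sat{\mu'}A$ make all realisations of a formula equivalent, and with them any logic has a degenerate counterpart. The content of a realisation theorem therefore lies in the form of the justification axioms. We add nothing but one realisation of each modal axiom.
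\end{remark}

We can now state the results.

\begin{theorem}[Realisation Theorem]\label{thm:main}
Let $\Ax$ be a set of inductive formulas, and let $\Phi$ consist of one tame realisation of each. Then $\JIK+\Phi$ is a counterpart of $\IK+\Ax$. In the diamond-free setting, $\iJ+\Phi$ is a counterpart of $\iK+\Ax$.
\end{theorem}

The case $\Ax=\emptyset$ is the realisation theorem of~\cite{MPS26}. Taking $\Phi=\Ax^\tame$ proves the conjecture made there.

\begin{corollary}[Scott--Lemmon logics]\label{cor:SL}
Every extension of $\IK$ by Scott--Lemmon axioms has a counterpart. It is obtained by adding to $\JIK$, for each axiom $\Dia^k\Box^lp\to\Box^m\Dia^np$, the scheme
\[
\sat{\alpha_1}\cdots\sat{\alpha_k}[x_1]\cdots[x_l]\,p\;\to\;
[f_1(\vec\alpha,\vec x)]\cdots[f_m(\vec\alpha,\vec x)]\,
\sat{g(\vec\alpha,\vec x)}\sat{d_2}\cdots\sat{d_n}\,p,
\]
where the $d_i$ are nullary, and the consequent has no diamonds if $n=0$.
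\end{corollary}

For $n\le1$ every normal realisation of the axiom is tame, and the displayed one is free. This covers the whole $\mathsf{IS5}$ cube. For axioms with $n\ge2$, Proposition~\ref{prop:noncollapse} shows that the nullary operations do not make the counterpart degenerate.

\begin{corollary}[Classical logics]
Every classical normal modal logic axiomatised by Sahlqvist formulas, or by monadic inductive formulas in the sense of~\cite{GV06}, has a classical counterpart with one additional scheme for each axiom.
\end{corollary}
\begin{proof}
Read $\Dia$ as $\neg\Box\neg$. Up to classical equivalence, such axioms are built by $\wedge,\vee,\Box$ from positive formulas and negated box formulas with acyclic dependencies~\cite{GV06}. They are therefore inductive in our sense. Apply the diamond-free case of Theorem~\ref{thm:main} to these axioms together with $p\vee\neg p$.
\end{proof}

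A classical Geach axiom can be written as $\Box^k\neg\Box^lp\vee\Box^m\neg\Box^n\neg p$. This has no inner positive modality, so tameness imposes no restriction in the case treated by Fitting.

Call a formula \emph{implication-free} if it is built from variables, $\top$ and $\bot$ by $\wedge,\vee,\Box,\Dia$.

\begin{theorem}[Realisation over $\CK$]\label{thm:ck}
Let $\Ax$ be a set of formulas $G\to H$ with $G$ and $H$ implication-free, and let $\Phi$ consist of one normal realisation of each. Then $\JCK+\Phi$ is a counterpart of $\CK+\Ax$.
\end{theorem}

Such axioms include $\kk_3$, $\kk_5$, the Scott--Lemmon axioms and McKinsey's axiom $\Box\Dia p\to\Dia\Box p$. The situation over $\IK$ is different.

\begin{theorem}[Limits of realisation]\label{thm:limits}\leavevmode
\begin{enumerate}
\item There is a set $\Ax$ of three Scott--Lemmon axioms such that $\JIK+\Ax^\free$ is not a counterpart of $\IK+\Ax$.
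\item There is a set $\Ax$ of three variable-free formulas such that $\JIK+\Sigma^\free$ is not a counterpart of $\IK+\Ax$ for any finite set $\Sigma$ of theorems of $\IK+\Ax$.
\item There is a set $\Ax$ of two formulas such that $\JIK+\Ax^\tame$ is not a counterpart of $\IK+\Ax$.
\end{enumerate}
In each case some modal theorem has no provable realisation, normal or otherwise.
\end{theorem}

\section{The Canonical Frame}\label{sec:canonical}
Fix a justification logic, with provability relation $\vdash$. Split each of the three sorts of variables into two infinite parts, called \emph{ordinary} and \emph{auxiliary}. A term or formula is ordinary if all its variables are. By Lemma~\ref{lem:basic}, we may rename variables to make them ordinary or auxiliary as needed.

A \emph{theory} is a set of ordinary formulas that contains the ordinary theorems and is closed under modus ponens. We write $T+X$ for the theory generated by $T\cup X$. An \emph{ideal} is a set of ordinary formulas that contains $\bot$, is closed under $\vee$, and contains every ordinary formula that provably implies one of its members. A \emph{prime set} is a theory that omits $\bot$ and contains a disjunct of each of its disjunctions. We use the usual \emph{Prime Lemma}: a theory disjoint from an ideal extends to a prime set disjoint from that ideal.

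\subsection{Auxiliary Variables}
We make each auxiliary term variable behave like the sum of all ordinary terms, and each auxiliary propositional variable like the conjunction of a theory. The device is related to the provisional variables in Artemov's realisation algorithm~\cite{Art01}.

Enumerate the ordinary proof terms as $t_1,t_2,\dots$ and the ordinary satisfiers as $\mu_1,\mu_2,\dots$. Suppose that each auxiliary $p$ is given a theory $F_p$ with an enumeration $C^p_1,C^p_2,\dots$. An \emph{index} is a map $\nu$ from the auxiliary variables to $\mathbb N$. The substitution $\sigma_\nu$ fixes ordinary variables and acts on auxiliary ones by
\begin{align*}
x&\mapsto t_1+(t_2+\dots+(t_{\nu(x)}+x)\dots),\\
\alpha&\mapsto\mu_1\sqcup(\mu_2\sqcup\dots\sqcup(\mu_{\nu(\alpha)}\sqcup\alpha)\dots),\\
p&\mapsto C^p_1\wedge(C^p_2\wedge\dots\wedge(C^p_{\nu(p)}\wedge p)\dots).
\end{align*}

\begin{definition}[Eventual provability]
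We write $\vdash^*A$ if $\vdash A\sigma_\nu$ for some index $\nu$.
\end{definition}

Whether $\vdash^*A$ holds depends on $F_p$ only for those $p$ that occur in $A$.

\begin{lemma}\label{lem:star}\leavevmode
\begin{enumerate}
\item If $\vdash A\sigma_\nu$ and $\nu'\ge\nu$ on the auxiliary variables of $A$, then $\vdash A\sigma_{\nu'}$.
\item The relation $\vdash^*$ contains $\vdash$ and is closed under modus ponens.
\item If $\vdash^*A$, then $\vdash^*[s]A$ for some ground $s$. Hence, if $\vdash^*A\to B$, there is a ground $s$ such that $\vdash^*[t]A\to[s\cdot t]B$ and $\vdash^*\sat\mu A\to\sat{s\star\mu}B$ for all $t$ and $\mu$.
\item Let $x,\alpha,p$ be auxiliary, $t,\mu$ ordinary, and $C\in F_p$. Then $\vdash^*[t]A\to[x]A$, $\vdash^*\sat\mu A\to\sat\alpha A$ and $\vdash^*p\to C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only auxiliary variable in the image of an auxiliary variable is that variable itself, in the innermost position. Substituting the missing summands or conjuncts there turns $A\sigma_\nu$ into $A\sigma_{\nu'}$, which gives (1). For (2), use Lemma~\ref{lem:basic} and take the pointwise maximum of two indices. For (3), internalise $A\sigma_\nu$ and note that $s\sigma_\nu=s$; then use $\jk_1$ and $\jk_2$. For (4), take $\nu$ so large that $t$, $\mu$ or $C$ has been enumerated, and use the sum axioms or conjunction elimination.
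\end{proof}

\subsection{Definition and Confluence}
Until Section~\ref{sec:ck}, our logic is $\JIK+\Phi$. The arguments also apply to $\iJ+\Phi$, on deleting everything that concerns diamonds, satisfiers or $\flat$.

We use the canonical frame of~\cite{MPS26}, restricted to ordinary formulas. With $t$, $\mu$ and $C$ ordinary, put
\[
T^\sharp:=\{C\mid[t]C\in T\text{ for some }t\},\qquad
\Gamma^\flat:=\{C\mid\sat\mu C\notin\Gamma\text{ for all }\mu\}.
\]

\begin{definition}[Canonical frame]
The points of the \emph{canonical frame} are the prime sets, ordered by inclusion. We put $\Gamma R\Delta$ if $\Gamma^\sharp\subseteq\Delta$ and $\Delta\cap\Gamma^\flat=\emptyset$.
\end{definition}

If the logic is inconsistent, every realisation is provable and there is nothing to show. We therefore assume that prime sets exist.

\begin{lemma}\label{lem:frame}
Let $T$ be a theory, and let $\Gamma,\Delta$ be prime sets.
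\begin{enumerate}
\item $T^\sharp$ is a theory and $\Gamma^\flat$ is an ideal.
\item If $T^\sharp\subseteq\Delta$, there is a prime set $\Gamma'\supseteq T$ with $(\Gamma')^\sharp\subseteq\Delta$.
\item $\Gamma U\Delta$ if and only if $\Gamma^\sharp\subseteq\Delta$, and $\Gamma S\Delta$ if and only if $\Delta\cap\Gamma^\flat=\emptyset$.
\item The canonical frame satisfies (BC) and (FC).
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first claim follows from internalisation and $\jk_1$. The set $\Gamma^\flat$ contains $\bot$ by $\jk_5$, is closed under $\vee$ by $\jk_3$ and primeness, and is downward closed by internalisation and $\jk_2$.

2. It suffices to show that $T$ is disjoint from the ideal generated by the ordinary formulas $[t]C$ with $C\notin\Delta$. Otherwise $T$ contains some $[s_1]C_1\vee\dots\vee[s_n]C_n$ with $n\ge1$ and all $C_i\notin\Delta$. Internalisation, $\jk_1$ and the sum axioms give $C_1\vee\dots\vee C_n\in T^\sharp\subseteq\Delta$, contradicting primeness.

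3. The implications from left to right are immediate. Suppose $\Gamma^\sharp\subseteq\Delta$. Fix an ordinary $\alpha$ and let $T:=\Gamma+\{\sat\alpha C\mid C\in\Delta\}$. If $[t]D\in T$, then $\Gamma$ contains
\[
\sat\alpha C_1\to(\dots\to(\sat\alpha C_n\to[t]D)\dots)
\]
for some $C_1,\dots,C_n\in\Delta$. Applying $\jk_4$ $n$ times, from the inside out, puts $C_1\to(\dots\to(C_n\to D)\dots)$ in $\Gamma^\sharp$. Hence $D\in\Delta$. So $T^\sharp\subseteq\Delta$, and (2) gives $\Gamma\subseteq\Gamma'R\Delta$.

Now suppose $\Delta\cap\Gamma^\flat=\emptyset$. If $D\in\Delta+\Gamma^\sharp$, then $C\to D\in\Gamma^\sharp$ for some $C\in\Delta$, and so $D\notin\Gamma^\flat$ by $\jk_2$. The Prime Lemma extends $\Delta+\Gamma^\sharp$ to a prime set $\Delta'$ with $\Gamma R\Delta'$.

4. By (3), $\Gamma R\Delta\subseteq\Delta'$ implies $\Gamma U\Delta'$, and $\Gamma'\supseteq\Gamma R\Delta$ implies $\Gamma'S\Delta$.
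\end{proof}

\subsection{Approximation}
The next lemma compares modal truth in the canonical frame with membership of justification formulas.

\begin{definition}[Lower and upper formulas]
A justification formula is \emph{lower} if its positive modalities have ordinary labels, its negative modalities are labelled by auxiliary variables, and auxiliary propositional variables occur in it only positively. \emph{Upper} formulas are defined by exchanging positive and negative. For any formula $A$, put
\[
E(A):=\{C\text{ ordinary}\mid{}\vdash^*A\to C\},\qquad
I(A):=\{C\text{ ordinary}\mid{}\vdash^*C\to A\}.
\]
\end{definition}

By Lemma~\ref{lem:star}(2), $E(A)$ is a theory and $I(A)$ is an ideal. A valuation $V$ on the canonical frame \emph{fits} an ordinary variable $p$ if $V(p)=\{\Gamma\mid p\in\Gamma\}$. It \emph{fits} an auxiliary variable $p$ if $V(p)$ contains every prime extension of $F_p$.

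\begin{lemma}[Approximation Lemma]\label{lem:approx}
Suppose that $V$ fits every propositional variable of $A$.
\begin{enumerate}
\item If $A$ is lower and $E(A)\subseteq\Gamma$, then $\Gamma\Vdash A^\circ$.
\item If $A$ is upper and $\Gamma\Vdash A^\circ$, then $\Gamma$ meets $I(A)$.
\item If $A$ is upper and every prime extension of a theory $T$ forces $A^\circ$, then $T$ meets $I(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $A$, (3) follows from (2) by the Prime Lemma. We prove (1) and (2) together by induction. Ordinary variables and $\bot$ are immediate. An auxiliary $p$ is lower but not upper, and $F_p\subseteq E(p)$. Conjunctions and upper disjunctions are immediate. For a lower disjunction, $E(A\vee B)\subseteq\Gamma$ implies $E(A)\subseteq\Gamma$ or $E(B)\subseteq\Gamma$, by primeness.

\emph{Lower $A\to B$.} Here $A$ is upper and $B$ is lower. Let $\Delta\supseteq\Gamma$ force $A^\circ$, and take $C\in\Delta\cap I(A)$. For each $D\in E(B)$ we have $C\to D\in E(A\to B)\subseteq\Delta$. So $E(B)\subseteq\Delta$, and $\Delta\Vdash B^\circ$.

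\emph{Upper $A\to B$.} Here $A$ is lower and $B$ is upper. Every prime extension of $\Gamma+E(A)$ forces $A^\circ$, and hence $B^\circ$. By (3), there are $C\in E(A)$ and $D\in I(B)$ with $C\to D\in\Gamma$. This formula lies in $I(A\to B)$.

\emph{Lower $[t]A$.} For $C\in E(A)$, Lemma~\ref{lem:star}(3) gives a ground $s$ with $[s\cdot t]C\in E([t]A)\subseteq\Gamma$. Here we use that $t$ is ordinary. So $E(A)\subseteq\Gamma^\sharp$, and every $U$-successor of $\Gamma$ forces $A^\circ$.

\emph{Upper $[x]A$.} Every prime extension of $\Gamma^\sharp$ forces $A^\circ$. By (3), there is $[t]C\in\Gamma$ with $C\in I(A)$. Lemma~\ref{lem:star} gives $\vdash^*[t]C\to[s\cdot t]A$ and $\vdash^*[s\cdot t]A\to[x]A$. So $[t]C\in I([x]A)$.

\emph{Lower $\sat\mu A$.} For $C\in E(A)$, there is a ground $s$ with $\sat{s\star\mu}C\in E(\sat\mu A)\subseteq\Gamma$. So $E(A)$ is disjoint from $\Gamma^\flat$. It extends to an $S$-successor of $\Gamma$, and this successor forces $A^\circ$.

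\emph{Upper $\sat\alpha A$.} Take an $S$-successor $\Delta$ of $\Gamma$ that forces $A^\circ$, and take $C\in\Delta\cap I(A)$. Some $\sat\mu C$ lies in $\Gamma$. It lies in $I(\sat\alpha A)$ by Lemma~\ref{lem:star}, as for boxes.
\end{proof}

\section{Realisation}\label{sec:real}
The proof of Theorem~\ref{thm:main} has two steps:
\begin{enumerate}
\item an inductive formula with a provable tame realisation is valid on the canonical frame;
\item a formula valid on the canonical frame has a provable normal realisation.
\end{enumerate}
This division is Fitting's~\cite{Fit16}.

\subsection{Canonicity}
We adapt the method of minimal valuations~\cite{Sah75,SV89,GV06}. Its usual topological proof relies on the modalities sending definable sets to definable sets. Here they do not, since $\Box C$ corresponds to the infinite disjunction of the formulas $[t]C$. Operators of this kind are studied algebraically in~\cite{DRP}. In our setting, tameness and the Approximation Lemma make up for the difference.

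\begin{theorem}[Canonicity]\label{thm:canonicity}
An inductive formula with a provable tame realisation is valid on the canonical frame.
\end{theorem}
\begin{proof}
Let $A$ be a provable tame realisation of $G$. Rename variables so that the inputs and propositional variables of $A$ are auxiliary and its other variables are ordinary. Fix an order $\prec$ and a parsing of $G$ according to Definition~\ref{def:inductive}. For a subformula occurrence $H$ of $G$, write $A_H$ for the corresponding subformula of $A$. Tameness has two consequences.
\begin{itemize}
\item For the constituents $P$, $P_{\prec p}$ and $N$ of the parsing, $A_P$ and $A_{P_{\prec p}}$ are lower, and $A_N$ is upper.
\item If $H$ lies inside an antecedent or under a diamond, the only auxiliary term variables in $A_H$ are the inputs that label modalities of $H$.
\end{itemize}
Suppose that $\Gamma\nVdash G$ under some valuation $V$. We find an ordinary substitution instance of $A$ outside $\Gamma$, which contradicts Lemma~\ref{lem:basic}.

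\emph{Step 1: witnesses.}
We attach prime sets $\Delta_H$ to certain occurrences $H$, so that $\Delta_H$ refutes $H$ if the occurrence is positive and forces $H$ if it is negative. Start with $\Delta_G:=\Gamma$ and follow the parsing.
\begin{itemize}
\item At $G_1\vee G_2$ or $K_1\wedge K_2$, attach the current set to both components.
\item At $G_1\wedge G_2$, attach it to one refuted component. At $K_1\vee K_2$, attach it to one forced component.
\item At $\Box G_1$, attach to $G_1$ a $U$-successor refuting it. At $\Dia K$, attach to $K$ an $S$-successor forcing it.
\item At $K\to G_1$, attach to both components an extension that forces $K$ and refutes $G_1$.
\end{itemize}
The process stops at \emph{leaves}. These are negative occurrences of the forms $B_p$ and $N$, and positive occurrences of the forms $p$, $\bot$ and $\Dia P$.

\emph{Step 2: the theories $F_p$.}
We define $F_p$ for the variables of $G$ by recursion along $\prec$, in such a way that $V$ fits $p$. For a theory $T$ and a box formula $B$ with head $p$ in the parsing, define a theory $T/B$ by
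\[
T/p:=T,\qquad T/\Box B:=T^\sharp/B,\qquad T/(P\to B):=(T+E(A_P))/B.
\]
This uses $F_q$ only for $q\prec p$. We claim:
\begin{enumerate}
\item[(a)] if every prime extension of $T$ forces $B$, then every prime extension of $T/B$ lies in $V(p)$;
\item[(b)] if $C\in T/B$, then $T$ meets $I(A_B[C/p])$, where $[C/p]$ substitutes $C$ for $p$.
\end{enumerate}
Both claims are proved by induction on $B$, and both are trivial for $B=p$.

Consider $\Box B$. By Lemma~\ref{lem:frame}, every prime extension of $T^\sharp$ is a $U$-successor of a prime extension of $T$, which gives (a). For (b), the induction hypothesis gives $[t]D\in T$ with $D\in I(A_B[C/p])$. The box is labelled by an auxiliary variable, so Lemma~\ref{lem:star} gives $[t]D\in I(A_{\Box B}[C/p])$.

Consider $P\to B$. By Lemma~\ref{lem:approx}, every prime extension of $T+E(A_P)$ forces $P$, which gives (a). For (b), the induction hypothesis gives $D'\to D\in T$ with $D'\in E(A_P)$ and $D\in I(A_B[C/p])$. As $p$ does not occur in $P$, this formula lies in $I(A_{P\to B}[C/p])$.

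Now let $F_p$ be the intersection of the theories $\Delta_B/B$ over all box leaves $B$ with head $p$. If there are none, let it be the set of all ordinary formulas. A prime set that includes a finite intersection of theories includes one of them. Hence $V$ fits $p$ by (a).

\emph{Step 3: the substitution.}
Let $\rho$ replace the auxiliary propositional variables by $\top$ and the auxiliary term variables by fixed ordinary variables. For an index $\nu$, let $\theta$ be $\sigma_\nu$ followed by $\rho$. Then $A\theta$ is ordinary, and $p\theta\in F_p$. Call an occurrence $H$ from Step~1 \emph{correct} if it is negative and $A_H\theta\in\Delta_H$, or positive and $A_H\theta\notin\Delta_H$. Leaves $\bot$ are always correct. The following occurrences impose conditions on $\nu$.
\begin{enumerate}
\item[(i)] \emph{A positive leaf $p$, with prime set $\Delta$.} Since $V$ fits $p$, we have $F_p\not\subseteq\Delta$. So the leaf is correct when $\nu(p)$ is large.
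\item[(ii)] \emph{A leaf $N$.} By Lemma~\ref{lem:approx}, there is $C\in\Delta_N$ with $\vdash^*C\to A_N$. So the leaf is correct when $\nu$ is large on the variables of $A_N$.
\item[(iii)] \emph{A leaf $\Dia P$, with prime set $\Delta$.} There is $C\in E(A_P)\cap\Delta^\flat$. Otherwise $E(A_P)$ would extend to an $S$-successor of $\Delta$, which would force $P$. When $\nu$ is large on the variables of $A_P$, we have $\vdash A_P\theta\to C$ and hence $A_P\theta\in\Delta^\flat$. The leaf is then correct, whatever the label of its outer diamond becomes.
\item[(iv)] \emph{A box leaf $B$ with head $p$.} Once $\nu(p)$ is fixed, so is $C:=p\theta\in\Delta_B/B$. By (b), the leaf is correct when $\nu$ is large on the auxiliary variables of $A_B[C/p]$. These are inputs within $B$ and propositional variables preceding $p$.
\item[(v)] \emph{An antecedent $\Dia K$ with label $\alpha$.} Once $\nu$ is fixed on the variables of $A_K$, so is $A_K\theta$. If $K$ is correct, then some $\sat\mu(A_K\theta)$ lies in $\Delta_{\Dia K}$. By the sum axioms, $\Dia K$ is then correct when $\nu(\alpha)$ is large.
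\end{enumerate}
These conditions can all be met. First choose $\nu$ on the propositional variables of $G$, in decreasing order. Next choose it on the term variables other than the labels in (v). Finally choose it on the labels in (v), innermost first. By the second consequence of tameness, a label in (v) does not occur in its own $A_K$, nor in any of the formulas $A_N$, $A_P$, $A_B$ of (ii)--(iv). Each choice is thus subject to finitely many lower bounds, all determined by earlier choices.

It follows by induction from the leaves that every occurrence from Step~1 is correct. Conjunction, disjunction and implication use only the properties of prime sets, and $\Dia K$ is case (v). At $\Box G_1$, we have $A_{G_1}\theta\notin\Delta_{G_1}\supseteq\Delta_{\Box G_1}^\sharp$, so this occurrence is correct whatever its label becomes. At the root we obtain $A\theta\notin\Gamma$.
\end{proof}

\subsection{From Canonicity to Realisation}
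In~\cite{Fit16,Pis,MPS26}, a disjunction of approximate realisations is constructed first and then condensed into a single one. The Approximation Lemma does both at once.

\begin{proposition}\label{prop:extract}
A formula valid on the canonical frame has a provable normal realisation.
\end{proposition}
\begin{proof}
We may assume that the variables of the formula are ordinary. Label its negative modalities by distinct ordinary variables and its positive modalities by auxiliary variables. The result $A$ is upper. Apply Lemma~\ref{lem:approx}(3) to the theory of ordinary theorems, under a valuation that fits all ordinary variables. This gives $\vdash^*A$. So some $A\sigma_\nu$ is provable, and it is a normal realisation of $A^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Erasing labels turns the axioms of $\JIK+\Phi$, and the conclusions of its rule on constants, into theorems of $\IK+\Ax$. It also respects modus ponens. Conversely, the canonical frame validates $\IK+\Ax$ by Lemma~\ref{lem:frame} and Theorem~\ref{thm:canonicity}, so Proposition~\ref{prop:extract} applies to every theorem of that logic. The diamond-free case is the same.
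\end{proof}

\subsection{Constructive Modal Logics}\label{sec:ck}
Over $\CK$ we replace the canonical frame by an algebra of ideals. The guiding idea is the familiar fact that ideal completions preserve inequalities between monotone terms.

\begin{proof}[Proof of Theorem~\ref{thm:ck}]
Erasing labels is sound as before. For the converse, form $\vdash^*$ over $\JCK+\Phi$, with an arbitrary choice of the $F_p$.

\emph{The algebra.}
Let $\mathcal H$ consist of the sets of formulas, not necessarily ordinary, that contain $\bot$, are closed under $\vee$, and are downward closed under $\vdash^*$-provable implication. Write ${\downarrow}X$ for the downward closure of $X$. Ordered by inclusion, $\mathcal H$ is a Heyting algebra. Its meet is intersection, and
\[
X\vee Y={\downarrow}\{A\vee B\mid A\in X,\ B\in Y\},\qquad
X\to Y=\{C\mid C\wedge A\in Y\text{ for all }A\in X\}.
\]
The map $A\mapsto{\downarrow}\{A\}$ preserves $\bot,\wedge,\vee,\to$. Define
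\[
\Box X:={\downarrow}\{[t]A\mid A\in X,\ t\text{ ordinary}\},\qquad
\Dia X:={\downarrow}\{\sat\mu A\mid A\in X,\ \mu\text{ ordinary}\}.
\]
These sets are closed under $\vee$ by Lemma~\ref{lem:star}(3) and the sum axioms. Both operations are monotone, and $\Box$ preserves the top element. Internalising $A\to(B\to A\wedge B)$ and using $\jk_1$ and $\jk_2$, we get
\[
\Box X\cap\Box Y\subseteq\Box(X\cap Y),\qquad\Box X\cap\Dia Y\subseteq\Dia(X\cap Y).
\]
Hence $\mathcal H$ validates $\CK$.

\emph{The axioms.}
Let $v$ be a valuation in $\mathcal H$, and let $G$ be implication-free. A \emph{$v$-instance} of $G$ is obtained by giving $G$ ordinary labels and substituting some $A_p\in v(p)$ for each $p$. We claim that $v(G)$ is the downward closure of the set of $v$-instances of $G$.

Suppose that $\vdash^*A_p\to A'_p$ with $A'_p\in v(p)$, for each $p$. By induction and Lemma~\ref{lem:star}(3), every $v$-instance using the $A_p$ implies, in the sense of $\vdash^*$, one using the $A'_p$. Since each $v(p)$ is closed under $\vee$, $v$-instances of two formulas can therefore be weakened so as to use the same $A_p$. The claim now follows by induction on $G$, using this observation for $\wedge,\vee$ and Lemma~\ref{lem:star}(3) for $\Box,\Dia$.

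Let $G\to H\in\Ax$. In its realisation in $\Phi$, the modalities of $G$ are labelled by distinct variables. By substitution, every $v$-instance of $G$ thus provably implies a $v$-instance of $H$. So $v(G)\subseteq v(H)$, and $\mathcal H$ validates $\CK+\Ax$.

\emph{Extraction.}
Take $v(p):={\downarrow}\{p\}$. Then
\[
A\in v(A^\circ)\quad\text{for lower }A,\qquad\qquad
v(A^\circ)\subseteq{\downarrow}\{A\}\quad\text{for upper }A.
\]
This is proved by simultaneous induction. The propositional cases hold because $A\mapsto{\downarrow}\{A\}$ preserves the connectives. The lower modal cases hold by definition, and the upper ones by Lemma~\ref{lem:star}(3) and~(4).

Given a theorem of $\CK+\Ax$, form its upper realisation $A$ as in Proposition~\ref{prop:extract}. Then $\top\in v(A^\circ)\subseteq{\downarrow}\{A\}$. So $\vdash^*A$, and some $A\sigma_\nu$ is a provable normal realisation.
\end{proof}

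\section{Counterexamples}\label{sec:counter}

\subsection{Graded Frames}
We interpret terms by natural numbers, and let the accessibility relation vary with the number. Numerical labels are used for a related purpose by Wang~\cite{Wan14}.

\begin{definition}[Graded frame]
A \emph{graded frame} is a sequence of frames $\mathcal F_i=(W,\le,R_i)$, $i\in\mathbb N$, such that:
\begin{itemize}
\item[(G1)] $S_i\subseteq S_{i+1}$ and $U_{i+1}\subseteq U_i$;
\item[(G2)] if $wU_iv$, then some $w'\ge w$ satisfies both $w'U_iv$ and $w'S_0v$.
\end{itemize}
\end{definition}

Assign arbitrary \emph{levels} in $\mathbb N$ to the term variables, and level $0$ to the proof constants. The operations $\cdot,+,!,\triangleright,\sqcup,\star$ take the maximum of the levels of their arguments. A new operation takes one more than that maximum, where $\max\emptyset=0$. A modality whose label has level $i$ is interpreted in $\mathcal F_i$. A justification formula is \emph{valid} if it is true at all points, under all valuations and all assignments of levels. By (G1), truth is preserved when we raise the levels of positive modalities or lower those of negative ones.

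\begin{lemma}[Soundness]\label{lem:graded}
In a graded frame:
\begin{enumerate}
\item if all members of $\Phi$ are valid, so are all theorems of $\JIK+\Phi$;
\item if, for every $i$, every valuation and every point $w$, the formula $G$ is true at $w$ in $\mathcal F_i$ or in $\mathcal F_{i+1}$, then $G^\free$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Validity is preserved by substitution, by modus ponens, and by prefixing a box. The axioms other than $\jk_4$ follow from (G1) and the soundness of $\IK$. For $\jk_4$, let $i$ be the level of $\mu\triangleright t$. Suppose $w\Vdash\sat\mu A\to[t]B$ and $wU_iv\le v'$ with $v'\Vdash A$. Then $wU_iv'$ by (BC). The point $w'$ that (G2) provides for $v'$ forces $\sat\mu A$, and hence $[t]B$. So $v'\Vdash B$.

2. Let $i$ be the maximum level of an input. The negative modalities have level at most $i$, and the positive ones have level $i+1$. So truth of $G$ in either frame implies truth of $G^\free$.
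\end{proof}

As a first application, the counterparts in Corollary~\ref{cor:SL} for axioms with $n\ge2$ have no term that subsumes all others.

\begin{proposition}\label{prop:noncollapse}
Let $\Ax$ be a set of Scott--Lemmon axioms with $n\ge2$. Then $\JIK+\Ax^\tame$ proves $[x]p\to[t]p$ only if $x$ occurs in $t$, and $\sat\alpha p\to\sat\mu p$ only if $\alpha$ occurs in $\mu$.
\end{proposition}
\begin{proof}
Take incomparable points $h,v_0,v_1,\dots$ below a top point $\infty$. Each point has one $R_i$-successor. For $v_j$ with $i\le j$ it is $h$, and in all other cases it is $\infty$. This is a graded frame. If a realisation of $\Dia^k\Box^lp$ holds anywhere, then $p$ holds at $\infty$, so every realisation of $\Dia^np$ with $n\ge2$ holds everywhere. Hence $\Ax^\tame$ is valid. Now let $p$ hold only at $\infty$. Then $[t]p$ and $\sat\mu p$ hold at $v_j$ exactly when the level of the label exceeds $j$. A variable that does not occur in $t$ or $\mu$ can be given a higher level than that term.
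\end{proof}

\subsection{Three Scott--Lemmon Axioms}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
Let $\Ax$ consist of
\[
G_1:\ \Dia\Dia\Box p\to\Dia\Dia p,\qquad
G_2:\ \Dia\Box p\to\Box\Dia p,\qquad
G_3:\ \Dia^5\Box p\to\Box^3\Dia p.
\]
With propositional variables $q$ and $r$, put
\begin{gather*}
X:=r\wedge(\Dia q\vee\Dia\Box q),\qquad
Y:=\Dia r\to\Box\bigl(\Dia q\to r\vee\Box(q\vee\Dia\Box q)\bigr),\\
Z:=\Dia\Dia\Box X\wedge\Box Y\to\Dia\Dia(r\wedge\Dia q).
\end{gather*}

\emph{The formula $Z$ is a theorem of $\IK+\Ax$.}
Let $D:=\Dia\Dia\Box q\to\Dia q$. Three applications of $\kk_4$ turn $G_3$ into $\Box^3D$. So $\Dia\Dia\Box X$ implies $\Dia\Dia\Box(X\wedge D)$, and hence $\Dia\Dia(X\wedge D)$ by $G_1$. It remains to derive $\Dia(r\wedge\Dia q)$ from $\Dia(X\wedge D)$ and $Y$.

By $\kk_3$, either we are done or $\Dia\Dia\Box q$ holds. In that case $G_1$ gives $\Dia\Dia q$. By $\Dia r$, $Y$ and $\kk_3$, either we are done or $\Dia\Box(q\vee\Dia\Box q)$ holds. In that case $G_2$ and $\kk_3$ give $\Box(\Dia q\vee\Dia\Dia\Box q)$. Together with $\Dia(X\wedge D)$, this yields $\Dia(r\wedge\Dia q)$.

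\emph{The graded frame.}
There are six points $a,b,c,e,g,o$, each comparable only with itself. The other points and their order are given, for $j\in\mathbb N$, by
\[
w^0<w^1_j<w^2,\quad u^0<u^1_j<u^2,\quad v^0<v^1_j<v^2,\quad
y^0_j<y^1_j<y^2,\quad z^0_j<z^1_j<z^2.
\]
The \emph{type} of a point is its letter, and a point \emph{sees} its $R_i$-successors. The following edges belong to every $R_i$, where $k$ ranges over all of $\mathbb N$.
\[
\begin{array}{r@{\ \mapsto\ }l@{\qquad}r@{\ \mapsto\ }l@{\qquad}r@{\ \mapsto\ }l}
w^0&u^0,y^0_k & w^1_j&u^1_j,y^1_k & w^2&u^2,y^2\\[2pt]
u^0&v^0,g,c,o & u^1_j&v^1_j,g,c,o & u^2&v^2,g,c,o\\[2pt]
v^0&b & v^1_j&b,z^1_j & v^2&b,z^2\\[2pt]
y^0_j&g & y^1_j&g,z^0_j,z^1_j & y^2&g,z^2,a\\[2pt]
z^0_j&b,e & z^1_j&b,e,o & z^2&b,e,o,c\\[2pt]
a&o,c & b&o,b & c&o,b,e\\[2pt]
e&o & g&b,c & o&o,b
\end{array}
\]
At level $i$, call $j$ \emph{early} if $i\le j$, and \emph{late} otherwise. The remaining edges of $R_i$ are
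\[
\text{for early $j$: }\ v^1_j\mapsto z^0_j;\qquad\quad
\text{for late $j$: }\ y^0_j\mapsto z^0_j,a,\quad y^1_j\mapsto a,\quad z^0_j\mapsto c,\quad z^1_j\mapsto c.
\]
Conditions (BC) and (FC) are checked along the rows of the table. The early edges do not affect $S_i$, because $v^1_j$ always sees $z^1_j$. The late edges do not affect $U_i$, because the target of each is permanently seen by a point above its source. This gives (G1). It also shows that every pair in $U_i$ is witnessed by an edge of $R_i\cap R_0$, which gives (G2).

Below, $U$ and $S$ stand for $U_i$ and $S_i$. The axiom $\Dia^k\Box p\to\Box^m\Dia p$ is valid in $\mathcal F_i$ if $U(\eta)\cap S(\zeta)\ne\emptyset$ whenever $\xi S^k\eta$ and $\xi U^m\zeta$. This intersection is non-empty, in particular, if $\eta$ and $\zeta$ see a common point.

\emph{$G_2$ is valid in every $\mathcal F_i$.}
Let $\xi S\eta$ and $\xi U\zeta$. If $\xi$ has type $w$, then $\eta$ and $\zeta$ both see $g$. If it has type $u$ or $v$, they both see $b$. If it has type $z,a,b,c,e,g$ or $o$, they both see $o$.

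If $\xi$ has type $y$, then $\eta$ and $\zeta$ have types among $g,z,a$. They both see $b$ if neither is $a$, and they both see $c$ if neither has type $z$. If $\eta$ has type $z$ and $\zeta=a$, then $c\in U(\eta)\cap S(\zeta)$. Finally, let $\eta=a$ and let $\zeta$ have type $z$. As $\xi$ sees $a$, it is $y^2$ or has a late index $j$. So $\zeta$ is $z^2$ or has that late index, and it sees $c$, as does $a$.

\emph{$G_3$ is valid in every $\mathcal F_i$.}
Let $\xi S^5\eta$ and $\xi U^3\zeta$. Then $\zeta$ has type $z,b,c,e$ or $o$, and type $z$ is reached only along a path with types $w,u,v,z$. Also $\eta$ is $o$, $b$ or $e$, and $e$ is reached only along a path with types $w,u,v,z,c,e$. The point $\zeta$ sees $o$ or $b$, which settles the cases $\eta\in\{o,b\}$.

Let $\eta=e$. Then $o$ is a common successor unless $\zeta=z^0_j$ for some $j$. But $\xi U^3z^0_j$ requires that $j$ is early and $\xi\le w^1_j$. An $S$-path from $\xi$ with types $w,u,v,z$ then ends in $z^0_j$ or $z^1_j$, and neither sees $c$. This contradicts $\xi S^5e$.

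\emph{$G_1^\free$ is valid.}
It suffices to show that $U_i(\eta)$ meets $S_{i+1}^2(\xi)$ whenever $\xi S_i^2\eta$. Every point whose type is not $w$ or $y$ sees $o$ or $b$, and this applies to $\eta$. If $\xi$ is neither of type $w$ nor a point $y^0_j$ with $j$ early, then $S_i^2(\xi)$ contains both $o$ and $b$. If $\xi=y^0_j$ with $j$ early, then $S_i^2(\xi)=\{b,c\}$, and both these points see $b$.

Let $\xi$ have type $w$. Then $S_i^2(\xi)$ contains $o$ and $c$, and $U_i(\eta)$ contains one of them unless $\eta$ has type $v$. So let $\eta$ have type $v$. If $\xi=w^2$, the intersection contains $z^2$. If $\xi=w^1_j$, then $\eta\le v^1_j$ and the intersection contains $z^1_j$. If $\xi=w^0$, then $\eta=v^0$ and the intersection contains $z^0_i$, because $i$ is early at level $i$ and late at level $i+1$. This is the only case that uses two different levels.

\emph{No realisation of $Z$ is valid.}
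Let $q$ hold only at $o$, and let $r$ hold exactly at $b$ and the points of type $z$. The following is true whatever levels the modalities have.

The point $e$ forces $\Box q$. So $X$ holds at every point of type $z$, and it holds at $b$ because $b$ sees $o$. Hence $v^0\Vdash\Box X$ and $w^0\Vdash\Dia\Dia\Box X$.

Points of type $u$ refute $\Dia r$. The $U$-successors of points of type $y$ are $g$, which refutes $\Dia q$; points of type $z$, which force $r$; and $a$, which forces $\Box(q\vee\Dia\Box q)$. Hence $w^0\Vdash\Box Y$.

The only points two steps from $w^0$ that can force $r$ are the $z^0_j$, and these never see $o$. So $w^0$ refutes every realisation of $Z$. Since $\Ax^\free$ is valid, Lemma~\ref{lem:graded} shows that $\JIK+\Ax^\free$ proves none of them.
\end{proof}

\subsection{Changing the Axiomatisation}
In the next example the truth of an implication alternates with the level. Near each point the logic holds at all even or at all odd levels, but distant points require different parities.

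\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
For $0\le h\le3$, put $M_h:=\Dia(\Dia^h\top\wedge\Box^{h+1}\bot)$, and let $Q:=M_3\to M_2$. Let $\Ax$ consist of
\[
M_1\to Q,\qquad Q\to\Box Q,\qquad Q\to M_0\vee\Box^4\bot.
\]
Given a finite set $\Sigma$ of theorems of $\IK+\Ax$, choose $n\ge1$ at least as large as their modal depths. The formula $Z:=M_1\to\Box^n(M_0\vee\Box^4\bot)$ is also a theorem.

\emph{The graded frame.}
For $0\le k\le n$, \emph{block $k$} consists of a root $r_k$ below incomparable points $v_{k,j}$, $j\in\mathbb N$. A point $\infty$ lies above all the blocks. These are the \emph{main points}. There are also four \emph{markers} $m_0,\dots,m_3$, each comparable only with itself. The edges of $R_i$ are as follows.
\begin{itemize}
\item The marker $m_{h+1}$ sees $m_h$, and $\infty$ sees all markers.
\item Every main point sees $\infty$, and $r_k$ sees all of block $k+1$ for $k<n$.
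\item Every main point except $r_n$ sees $m_0$, and every point of block $0$ sees $m_1$.
\item The point $v_{k,j}$ sees $m_3$ if $2j\le i$, and sees $m_2$ if $2j+1\le i$.
\end{itemize}
Condition (FC) holds because every main point sees $\infty$, and the points seeing a given marker form an upset. Condition (BC) holds because each $R_i(w)$ is an upset. The relations $R_i$ increase, and every edge that varies has a target permanently seen by $\infty$. This gives (G1) and (G2).

Whatever the levels of its modalities, $\Dia^h\top\wedge\Box^{h+1}\bot$ holds exactly at $m_h$. So $M_h$ says that a point sees $m_h$, and $r_0$ refutes every realisation of $Z$. It remains to show that $\Sigma^\free$ is valid. Note that all markers force $Q$ and $\Box^4\bot$.

\emph{Even levels.}
In $\mathcal F_{2j}$, the formula $Q$ fails exactly at the points $r_k$ and $v_{k,j}$. Deleting block $0$ leaves a subframe closed under $\le$ and $R_{2j}$, and this subframe validates $\Ax$. Indeed, $M_1$ holds in it only at $\infty$ and $m_2$. Points forcing $Q$ have only $\infty$ and markers as $U$-successors. The only point refuting $M_0\vee\Box^4\bot$ is $r_n$, which refutes $Q$. So $\Sigma$ is true outside block $0$ at even levels.

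\emph{Odd levels.}
Here $Q$ holds everywhere, so adding an edge from $r_n$ to $m_0$ gives a frame that validates $\Ax$. The new edge does not affect truth at $\infty$ or at the markers. By induction on formulas, it does not affect the truth in block $k$ of formulas of modal depth at most $n-k$. So $\Sigma$ is true in block $0$ at odd levels.

By Lemma~\ref{lem:graded}, $\Sigma^\free$ is valid, and $\JIK+\Sigma^\free$ proves no realisation of $Z$.
\end{proof}

\subsection{A Non-inductive Axiom}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(3)]
Let $\Ax$ consist of $\Box\Box p\to\Box p$ and the variant $\neg\neg p\wedge\Box(\Box p\to p)\to\Box p$ of L\"ob's axiom. Substituting $\Box p$ for $p$ in the second, and using the first twice, we derive $Z:=\neg\neg\Box p\to\Box p$. The set $\Ax^\tame$ consists of
\[
[x][y]p\to[f(x,y)]p\qquad\text{and}\qquad\neg\neg p\wedge[x]([d]p\to p)\to[f'(x)]p.
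\]

Take the natural numbers as incomparable points below a top point $\infty$. Every point sees $\infty$, and for natural numbers we put $nR_ik$ if $n-k\ge2^i$. Each $S_i$ is the total relation and the $U_i$ decrease, so this is a graded frame.

The first formula is valid because $U_{i+1}\subseteq U_i\circ U_i$. For the second, let $x$ have level $i$, and suppose that a point forces $\neg\neg p$ and refutes $[f'(x)]p$. Then $p$ holds at $\infty$, the point is some $n\in\mathbb N$, and the least number $k$ refuting $p$ satisfies $nR_ik$. By minimality $k\Vdash[d]p$, so $n$ refutes $[x]([d]p\to p)$.

Now let $p$ hold only at $\infty$. Then $\neg\neg[s]p$ holds everywhere, while $[t]p$ fails at the point $2^i$, where $i$ is the level of $t$. By Lemma~\ref{lem:graded}, $\JIK+\Ax^\tame$ proves no realisation of $Z$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Tame realisations of inductive axioms suffice to realise every theorem of the corresponding extension of $\IK$. This proves the Scott--Lemmon conjecture of~\cite{MPS26} and, without diamonds, gives counterparts to the classical Sahlqvist logics. Theorem~\ref{thm:limits} shows that neither hypothesis can simply be omitted.

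Three questions remain. First, our Scott--Lemmon counterexample uses three axioms, and we do not know whether the free realisation of a single Scott--Lemmon axiom can fail over $\IK$. Such an axiom would need $n\ge2$. Second, we have not treated the logics between $\CK$ and $\IK$ that contain $\kk_4$ but lack $\kk_3$ or $\kk_5$. Third, the proof of Theorem~\ref{thm:main} is non-constructive and gives no bound on the size of the realising terms.

\end{document}
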